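\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nonexample}[thm]{Non-Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\eq}[1]{=_{\mathbb{#1}}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\var}{var}

\title{Short Proofs of No-Go Theorems for Distributive Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Distributive laws are the standard means of composing monads, but many familiar pairs of monads do not have one. Zwart and Marsden proved that, for a large class of monads with unital binary operations, any distributive law must distribute ``times over plus''. They deduced general no-go theorems, showing in particular that the list monad does not distribute over itself.

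We give a one-paragraph proof of their Times over Plus Theorem, resting on two elementary lemmas. The proof does not use three of the original hypotheses, so the theorem and the no-go theorems that follow from it become stronger. We also prove three of their generalizations of Plotkin's counterexample by a single short argument, and correct and reprove a fourth.
\end{abstract}

\maketitle

\section{Introduction}

Computational effects and data structures are often described by monads~\cite{Moggi}, and a program that uses two of them calls for a composite monad. Beck~\cite{Beck} showed that a \emph{distributive law} $S\circ T\Rightarrow T\circ S$ turns the functor $T\circ S$ into a monad. His leading example builds rings out of monoids and Abelian groups, using the equations
\begin{equation}\label{eq:dist}
 (x+y)z = xz+yz \qquad\text{and}\qquad z(x+y)=zx+zy .
\end{equation}

Manes and Mulry constructed many more such laws, and asked whether the list monad distributes over itself~\cite{MM07,MM08}. On the negative side, an argument of Plotkin rules out a law for probability over non-determinism~\cite{VW}, and Klin and Salamanca adapted it to the powerset monad over itself~\cite{KS}. General no-go theorems were obtained by Zwart and Marsden~\cite{ZM}; see also~\cite{ZM19,Zwart}. Later work has treated other settings, such as directed containers~\cite{KaSh}, monadic containers~\cite{PD}, and laws of functors over the powerset monad~\cite{GHNSW}.

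The central result of~\cite{ZM} is the \emph{Times over Plus Theorem}. If both monads have a unital binary operation and satisfy some side conditions, then every distributive law validates~\eqref{eq:dist}. The uniqueness results of that paper rest on this theorem, as does its \emph{Lacking Abides} theorem, which answers the question about lists. The original proof, which is the only one we know of, takes several pages. It shows that $0$ annihilates every term of the first theory, then finds the exact variables in each monomial of an expansion of $(x+y)z$, and only then identifies the monomials~\cite[Proposition~4.4, Lemmas~4.11 and~4.12]{ZM}.

Annihilation is needed there to compute what happens to \emph{every} monomial when a variable is set to $0$. Our observation is that this computation can be skipped. A monomial that does not contain the variable survives the substitution, whatever becomes of the others. Following a single monomial through the substitutions is then enough to identify it.

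\subsection{Contributions}
\begin{itemize}
\item In Section~\ref{sec:main} we prove the Times over Plus Theorem (Theorem~\ref{thm:main}), with three hypotheses removed. The Lacking Abides and the Idempotence and Units theorems follow in the same generality. Example~\ref{ex:exp} shows that our proof applies in cases where the annihilation property is false.
\item In Section~\ref{sec:plotkin} we treat the Plotkin-style results. Theorem~\ref{thm:plotkin} contains Theorems~3.6, 3.13 and~3.21 of~\cite{ZM}. Theorem~\ref{thm:noncomm} is a corrected form of their Theorem~3.15.
\end{itemize}

We assume no result of~\cite{ZM}, but we owe that paper several ideas. The method of separating a term and then substituting units into it is theirs, as are the deductions of the two no-go theorems from~\eqref{eq:dist}. What is new is the use of Lemma~\ref{lem:persist} in place of annihilation and the analysis of variables. We do not revisit their Theorems~4.6, 5.2 and~5.6, whose arguments are already brief.

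\section{Preliminaries}

\subsection{Algebraic Theories and Composite Theories}
An \define{algebraic theory} $\bb{T}$ consists of finitary operation symbols and equations. We write $\eq{T}$ for provable equality and $\var(u)$ for the set of variables occurring in a term $u$, which is \define{closed} if this set is empty. Applying a substitution $f$ to $u$ gives $u[f]$, and replacing $x$ by $w$ gives $u[w/x]$. The theory \define{presents} the monad $T$ on $\mathbf{Set}$ for which $TX$ is the set of terms over $X$ modulo $\eq{T}$.

As in~\cite{ZM}, the two theories being composed are assumed \define{consistent}: they do not equate distinct variables. In such a theory, a term equal to a variable $x$ must contain $x$, since otherwise substituting $y$ for $x$ would prove $x=y$.

\begin{defi}[Composite Theory]
Let $\bb{U}$ be a theory containing $\bb{S}$ and $\bb{T}$. A \define{separated} term is one of the form $\tau(m_1,\dots,m_k)$, where $\tau$ is a $\bb{T}$-term in which exactly $k\geq0$ variables occur, and the $m_i$ are $\bb{S}$-terms substituted for them. Write $[m]$ for the class of $m$ modulo $\eq{S}$. We call $\bb{U}$ a \define{composite of $\bb{T}$ after $\bb{S}$} if it has the following two properties.
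\begin{itemize}
\item \define{Separation.} Every $\bb{U}$-term is $\bb{U}$-equal to a separated term.
\item \define{Essential uniqueness.} For separated terms,
\[
 \tau(m_1,\dots,m_k)\eq{U}\tau'(m'_1,\dots,m'_l)
 \quad\Rightarrow\quad
 \tau([m_1],\dots,[m_k])\eq{T}\tau'([m'_1],\dots,[m'_l]),
\]
where the classes on the right are treated as variables.
\end{itemize}
\end{defi}

The notion is due to Pir\'og and Staton~\cite{PS}, and this phrasing to Rosset \emph{et al.}~\cite{RZHE}. In~\cite[Definition~2.19]{ZM}, essential uniqueness instead supplies renamings $h,h'$ and $\bb{S}$-terms $\bar s_y$ with $\tau[h]\eq{T}\tau'[h']$, $m_i\eq{S}\bar s_{h(i)}$ and $m'_j\eq{S}\bar s_{h'(j)}$. Substituting $[\bar s_y]$ for each variable $y$ gives the condition above.

\subsection{Distributive Laws}
A \define{distributive law} is a natural transformation $\lambda:S\circ T\Rightarrow T\circ S$ compatible with the units and multiplications of both monads~\cite{Beck}. Like those of~\cite{ZM}, our theorems are about composite theories. The following standard fact serves only to translate them into statements about monads.

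\begin{thm}[\cite{PS,RZHE}]\label{thm:ps}
Let $\bb{S}$ and $\bb{T}$ present the monads $S$ and $T$. Every distributive law $\lambda:S\circ T\Rightarrow T\circ S$ yields a composite $\bb{U}$ of $\bb{T}$ after $\bb{S}$, such that $\lambda$ sends the class of an $\bb{S}$-term of $\bb{T}$-terms to the class of any separated term $\bb{U}$-equal to it.
\end{thm}

\subsection{Leaves}
Fix a composite $\bb{U}$ of $\bb{T}$ after $\bb{S}$.

\begin{defi}[Leaf]
Whenever a $\bb{U}$-term $u$ is $\bb{U}$-equal to a separated term $\tau(m_1,\dots,m_k)$, we call each $m_i$ a \define{leaf} of $u$.
\end{defi}

All separated forms are allowed here, so $\bb{U}$-equal terms have the same leaves.

\begin{lem}[Leaves Persist]\label{lem:persist}
Let $m$ be a leaf of $u$, and let $f$ substitute $\bb{U}$-terms for variables. If $m[f]$ is an $\bb{S}$-term, then it is a leaf of $u[f]$.
\end{lem}
\begin{proof}
If $u\eq{U}\tau(m,m_2,\dots,m_k)$, then $u[f]\eq{U}\tau(m[f],m_2[f],\dots,m_k[f])$. Replace each of $m_2[f],\dots,m_k[f]$ by a separated term equal to it. A $\bb{T}$-term of separated terms is separated, and $m[f]$ is still among its $\bb{S}$-terms.
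\end{proof}

\section{Times over Plus}\label{sec:main}

We consider two properties of a theory:
\begin{itemize}[leftmargin=5em]
\item[(Var)] A term provably equal to a variable contains no other variable.
\item[(Unit)] There is a binary term with a closed term as its two-sided unit.
\end{itemize}
We write such a binary term and its unit as $xy$ and $1$ in $\bb{S}$, and as $x+y$ and $0$ in $\bb{T}$. Neither term is assumed associative or commutative. By consistency, each contains both its variables.

\begin{thm}[Times over Plus]\label{thm:main}
Let $\bb{S}$ and $\bb{T}$ both satisfy \textup{(Var)} and \textup{(Unit)}. In every composite $\bb{U}$ of $\bb{T}$ after $\bb{S}$,
\[
 (x+y)z\eq{U}xz+yz \qquad\text{and}\qquad z(x+y)\eq{U}zx+zy .
\]
\end{thm}

\begin{rem}[Comparison of Axioms]
In the labelling of~\cite[Section~4]{ZM}, (Var) is (S2) and (T3), while (Unit) is (S5)(a) and (T5)(a), with the constant (T4). Their Theorem~4.10 has three further hypotheses. Axioms (S1) and (T2) say that terms equal to closed terms are closed. Axiom (S4) says that every $\bb{S}$-term can be reduced to each of its variables by substituting for the others. We need none of these.
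\end{rem}

We first record the leaves of the two simplest kinds of term.

\begin{lem}\label{lem:leaves}
Let $\bb{U}$ be a composite of $\bb{T}$ after $\bb{S}$, where $\bb{T}$ satisfies \textup{(Var)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every leaf of an $\bb{S}$-term $a$ is $\bb{S}$-equal to $a$.
\item If $\bb{T}$ satisfies \textup{(Unit)} and $x,y$ are distinct variables, then every leaf of $x+y$ is $\bb{S}$-equal to $x$ or to $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau(m_1,\dots,m_k)$ be a separated form of the term in question.

(a) Essential uniqueness gives $[a]\eq{T}\tau([m_1],\dots,[m_k])$, so every $[m_i]$ is $[a]$ by (Var).

(b) This time $[x]+[y]\eq{T}\tau([m_1],\dots,[m_k])$. Substitute $0$ for the variable $[y]$. The left side becomes equal to $[x]$, so by (Var) every $[m_i]$ other than $[y]$ is $[x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
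Let $m$ be a leaf of $(x+y)z$. We apply Lemmas~\ref{lem:persist} and~\ref{lem:leaves} twice. First, $m[1/z]$ is a leaf of $(x+y)1\eq{U}x+y$, so it is $\bb{S}$-equal to $x$ or to $y$. Suppose it is equal to $x$. By (Var) for $\bb{S}$, the variable $y$ does not occur in $m[1/z]$, and hence not in $m$. So $m=m[0/y]$ is a leaf of $(x+0)z\eq{U}xz$, which gives $m\eq{S}xz$. In the other case, substituting $0$ for $x$ gives $m\eq{S}yz$. By separation, there is therefore a $\bb{T}$-term $\theta$ in at most two variables with
\[
 (x+y)z\eq{U}\theta(xz,yz).
\]
Setting $z=1$ shows that $x+y\eq{U}\theta(x,y)$, and so $\theta(xz,yz)\eq{U}xz+yz$. The second equation is the first one for the opposite product $(x,y)\mapsto yx$.
\end{proof}

\subsection{Two No-Go Theorems}
The \define{abides} equation for $+$ is
\begin{equation}\label{eq:abides}
 (x_1+x_2)+(x_3+x_4)=(x_1+x_3)+(x_2+x_4),
\end{equation}
in four distinct variables. The next two results strengthen Theorems~4.16 and~4.21 of~\cite{ZM}. As in that paper, they follow by expanding a product of two sums, the classical way to show that addition commutes in a ring with unit.

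\begin{thm}[No-Go Theorem: Lacking Abides]\label{thm:abides}
Let $\bb{S}$ and $\bb{T}$ both satisfy \textup{(Var)} and \textup{(Unit)}. If $\bb{T}$ does not prove~\eqref{eq:abides}, then there is no composite of $\bb{T}$ after $\bb{S}$.
\end{thm}
\begin{proof}
In a composite $\bb{U}$, Theorem~\ref{thm:main} lets us expand $(a+b)(c+d)$ starting from either factor:
\begin{equation}\label{eq:expand}
 (ac+ad)+(bc+bd)\;\eq{U}\;(a+b)(c+d)\;\eq{U}\;(ac+bc)+(ad+bd).
\end{equation}
The classes $[ac],[ad],[bc],[bd]$ are distinct. Indeed, any two of these products differ in one position, and setting the variables in the other position to $1$ turns them into distinct variables. Essential uniqueness, applied to the outer terms of~\eqref{eq:expand}, now proves~\eqref{eq:abides} in~$\bb{T}$.
\end{proof}

\begin{thm}[No-Go Theorem: Idempotence and Units]\label{thm:idem}
Let $\bb{S}$ and $\bb{T}$ both satisfy \textup{(Var)} and \textup{(Unit)}. If $xx\eq{S}x$, then there is no composite of $\bb{T}$ after $\bb{S}$.
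\end{thm}
\begin{proof}
In a composite $\bb{U}$ we would have
\[
 x+y\eq{U}(x+y)(x+y)\eq{U}(xx+xy)+(yx+yy).
\]
So $xy$ is a leaf of $x+y$, and is $\bb{S}$-equal to a variable by Lemma~\ref{lem:leaves}(b). This contradicts (Var), since $xy$ contains two variables.
\end{proof}

\begin{cor}
If $S$ and $T$ are presented by theories as in Theorem~\ref{thm:abides} or~\ref{thm:idem}, then there is no distributive law $S\circ T\Rightarrow T\circ S$.
\end{cor}

\begin{exa}[Lists, Multisets and Sets]
If each axiom of a theory has the same variables on both sides, then so does each provable equation, and (Var) holds. This covers monoids, commutative monoids and join semilattices with bottom, which present the list monad $L$, the multiset monad $M$ and the finite powerset monad $P$. Free monoids do not satisfy~\eqref{eq:abides}, so there is no law $L\circ L\Rightarrow L\circ L$. Union is idempotent, so there is no law $P\circ M\Rightarrow M\circ P$ or $P\circ P\Rightarrow P\circ P$.
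\end{exa}

\subsection{Zeroes and Uniqueness}
To determine a distributive law completely, we also need to know the products with $0$. The following instance of~\cite[Proposition~4.4]{ZM} played no part above.

\begin{prop}\label{prop:zero}
Let $\bb{S}$ satisfy \textup{(Unit)}, and let $\bb{T}$ satisfy \textup{(Var)} and \textup{(Unit)}. In every composite $\bb{U}$ of $\bb{T}$ after $\bb{S}$ we have $0z\eq{U}0\eq{U}z0$.
\end{prop}
\begin{proof}
If $m$ is a leaf of $0z$, then $m[1/z]$ is a leaf of $0$, and hence of $x+0\eq{U}x$ for every variable $x$. By Lemma~\ref{lem:leaves}(a) it equals every variable, contradicting consistency. So $0z$ is equal to a closed $\bb{T}$-term, and setting $z=1$ shows that this term equals $0$. The case of $z0$ is symmetric.
\end{proof}

\begin{cor}
Let $\bb{S}$ and $\bb{T}$ satisfy \textup{(Var)}, and let each signature consist of a binary operation and its unit. Then there is at most one distributive law $S\circ T\Rightarrow T\circ S$.
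\end{cor}
\begin{proof}
The equations~\eqref{eq:dist} and $0z=0=z0$ separate any product of two separated terms, by induction on their $\bb{T}$-parts. Hence they separate every term. They hold in every composite theory, so by Theorem~\ref{thm:ps} all laws take the same values.
\end{proof}

\begin{exa}[Beck's Question]
Let $\bb{S}$ be Abelian groups, written multiplicatively and presenting the monad $A$, and let $\bb{T}$ be monoids. In a composite, cancelling $0$ from $0x\eq{U}0y$ gives $x\eq{U}y$, contrary to Lemma~\ref{lem:leaves}(a). So there is no law $A\circ L\Rightarrow L\circ A$. This is essentially the argument of~\cite[Counterexample~5.1]{ZM}.
\end{exa}

\subsection{Concerning the Hypotheses}
The next two examples are not needed for any proof. They use Beck's result that a lifting of the monad $T$ to the category of $S$-algebras gives a law $S\circ T\Rightarrow T\circ S$~\cite{Beck}.

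\begin{exa}[Annihilation Can Fail]\label{ex:exp}
Let $\bb{S}$ be the theory of commutative monoids with an extra unary symbol $\exp$ and no extra equations. For an $\bb{S}$-algebra $B$, give $MB=\bb{N}[B]$ its usual product, and put
\[
 \exp(b_1+\dots+b_n)=\exp(b_1)\cdots\exp(b_n)\in B\subseteq MB .
\]
This is natural in $B$, extends the operation on $B$, and turns sums into products. So the unit and multiplication of $M$ are homomorphisms, and we have a lifting. Theorem~\ref{thm:main} applies to the resulting composite, although $\exp(0)=1$ there.
\end{exa}

\begin{nonexample}[The Variable Condition Is Needed]
Extend commutative monoids instead by a binary symbol $c$ with $c(x,1)=1=c(1,x)$, so that (Var) fails. Again $M$ lifts, now with $c(\sum_i a_i,\sum_j b_j)=\prod_{i,j}c(a_i,b_j)$. The term $x\odot y=xy\,c(x,y)$ has unit $1$, and $(x+y)\odot z$ has the summand $xz\,c(x,z)\,c(y,z)$. This depends on both $x$ and $y$ in the $\bb{S}$-algebra $(\bb{N},+,0)$ with $c$ interpreted as multiplication. So it equals neither $x\odot z$ nor $y\odot z$, and $\odot$ does not distribute over~$+$.
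\end{nonexample}

\section{Plotkin-Style Theorems}\label{sec:plotkin}

Plotkin's counterexample~\cite{VW} arranges four variables in a square and identifies them in several ways. Zwart and Marsden extend this to a grid, using an inductive lemma on intersections~\cite[Lemma~3.12]{ZM}. We keep their grid and substitutions, but only need to notice that the substitutions tell any two variables apart.

Following~\cite{ZM}, a set of terms is \define{universal} if every term is provably equal to one of its members, and \define{stable} if it is closed under substituting variables for variables. The set of all terms is the main example.

\begin{thm}[No-Go Theorem: Plotkin]\label{thm:plotkin}
Let $\bb{P}$ and $\bb{V}$ be theories with stable universal sets $T_{\bb{P}}$ and $T_{\bb{V}}$. Suppose that a $\bb{P}$-term $p(y_1,\dots,y_r)$ and a $\bb{V}$-term $v(x_1,\dots,x_n)$ satisfy:
\begin{itemize}[leftmargin=4em]
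\item[\textup{(P1)}] $p\eq{P}p(y_{\sigma(1)},\dots,y_{\sigma(r)})$ for some permutation $\sigma$ without fixed points.
\item[\textup{(P2)}] $p(q_1,\dots,q_r)\eq{P}x$ for some $\bb{P}$-terms $q_i$ and some variable $x$.
\item[\textup{(P3)}] If $p'\in T_{\bb{P}}$ and $p'\eq{P}p$, then $\var(p')\subseteq\{y_1,\dots,y_r\}$.
\item[\textup{(V1)}] $v(x,\dots,x)\eq{V}x$.
\item[\textup{(V2)}] If $v'\in T_{\bb{V}}$ and $v'\eq{V}x$ for a variable $x$, then $\var(v')\subseteq\{x\}$.
\item[\textup{(V3)}] $v$ is not $\bb{V}$-equal to a variable.
\end{itemize}
Then there is no composite of $\bb{P}$ after $\bb{V}$.
\end{thm}

\begin{rem}[Comparison of Axioms]
Property (P2) holds when $p$ is idempotent, and also under the substitution axiom of~\cite[Theorem~3.21]{ZM}. In place of (V3), that paper asks that members of $T_{\bb{V}}$ equal to $v$ never involve just one of the variables of $v$. Given universality and (V2), this implies (V3). So Theorems~3.6, 3.13 and~3.21 of~\cite{ZM} are all special cases.
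\end{rem}

\begin{proof}
Suppose that $\bb{U}$ is a composite. Take distinct variables $a_{ji}$, in $n$ rows and $r$ columns, and separate:
\[
 w=v\bigl(p(a_{11},\dots,a_{1r}),\dots,p(a_{n1},\dots,a_{nr})\bigr)\eq{U}\tau(m_1,\dots,m_k).
\]
We may take $\tau\in T_{\bb{P}}$ and $m_l\in T_{\bb{V}}$. After renaming any other variables to $a_{11}$, the $m_l$ involve only the $a_{ji}$.

Let $f_0(a_{ji})=y_i$. For $1\leq h\leq n$, let $f_h$ agree with $f_0$ outside row $h$, and let $f_h(a_{hi})=y_{\sigma(i)}$. For each $f$ among these, (P1) and (V1) give $w[f]\eq{U}p$, and so
\[
 p([y_1],\dots,[y_r])\eq{P}\tau([m_1[f]],\dots,[m_k[f]]).
\]
By stability and (P3), each $m_l[f]$ is $\bb{V}$-equal to some $y_i$. By stability and (V2), $f$ is then constant on $\var(m_l)$. But $f_0$ distinguishes variables in different columns, and $f_h$ distinguishes $a_{hi}$ from the rest of its column. So $m_l$ has a single variable, and since $m_l[f_0]$ equals a variable, so does $m_l$.

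Thus $w$ is $\bb{U}$-equal to a $\bb{P}$-term. Substituting $q_i[x_j/x]$ for $a_{ji}$, we find that $v$ is also $\bb{U}$-equal to a $\bb{P}$-term, say $\pi(z_1,\dots,z_t)$. Then $[v]\eq{P}\pi([z_1],\dots,[z_t])$, and consistency of $\bb{P}$ forces $[v]=[z_i]$ for some $i$. This contradicts (V3).
\end{proof}

\subsection{Doing Without Commutativity}
When (P1) is not available, the proof of Theorem~\ref{thm:main} can be imitated with idempotence in the role of the units.

\begin{thm}\label{thm:noncomm}
Let $\bb{P}$ satisfy \textup{(Var)}. Let $p(a,b)$ be an idempotent $\bb{P}$-term containing both $a$ and $b$, such that no term equal to it contains a variable other than these. Let $\bb{V}$ have a stable universal set $T_{\bb{V}}$ and a binary term $x*y$ satisfying \textup{(V1)--(V3)}. Then there is no composite of $\bb{P}$ after $\bb{V}$.
\end{thm}
\begin{proof}
Suppose that $\bb{U}$ is a composite. By essential uniqueness, every leaf of $p(a,b)$ is $\bb{V}$-equal to $a$ or $b$. Let $m\in T_{\bb{V}}$ be a leaf of $w=p(a,b)*p(c,d)$. Then $m[a/c,b/d]$ is a leaf of $p(a,b)$, so by (V2) the variables of $m$ lie in $\{a,c\}$ or in $\{b,d\}$. Also $m[a/b,c/d]$ is a leaf of $a*c$, and so equals $a*c$ by Lemma~\ref{lem:leaves}(a). Undoing this renaming, we get $m\eq{V}a*c$ or $m\eq{V}b*d$.

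Hence $w\eq{U}\theta(a*c,b*d)$ for a $\bb{P}$-term $\theta$, and setting $c=a$, $d=b$ gives $\theta(a,b)\eq{U}p(a,b)$. Therefore
\[
 p(a,b)*p(c,d)\eq{U}p(a*c,b*d).
\]
Setting $b=a$ or $d=c$ shows that $*$ distributes over $p$ on both sides. So
\[
 p(a,b)\eq{U}p(a,b)*p(a,b)\eq{U}p\bigl(p(a*a,a*b),p(b*a,b*b)\bigr).
\]
Now $a*b$ is a leaf of $p(a,b)$, which contradicts (V3).
\end{proof}

\begin{nonexample}[Reader Monad]
Theorem~3.15 of~\cite{ZM} imposes the variable conditions on $\bb{P}$ only for a stable universal set, and this is not enough. The reader monad $X\mapsto X\times X$ is presented by $x*x=x$ and $(w*x)*(y*z)=w*z$. The terms $x*y$, with $x$ and $y$ any variables, form a stable universal set, and no two of them are provably equal. With this set and $p=v=*$, all hypotheses of that theorem hold. Yet transposition is a distributive law of the reader monad over itself.

It is also necessary to require both variables in $p$, as otherwise $\bb{P}$ could be the empty theory and $p$ a variable. The applications in~\cite[Example~3.18]{ZM} satisfy the hypotheses of Theorem~\ref{thm:noncomm}, and so are unaffected.
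\end{nonexample}

\section{Conclusion}

A leaf of a term can be followed through a substitution without any knowledge of the rest of the term. For $(x+y)z$, two substitutions identify each leaf, and the Times over Plus Theorem follows at once. The failure of the list monad to distribute over itself is thus a consequence of units and the condition (Var) alone, together with the failure of the abides equation.

\subsection{Summary of Axioms and Theorems}
The table relates our statements to those of Zwart and Marsden. The axiom labels in the last column are theirs.

\begin{center}
\begin{tabular}{lll}
\toprule
Theorem here & Theorem in~\cite{ZM} & Change in hypotheses\\
\midrule
\ref{thm:main} (times over plus) & 4.10 & (S1), (S4), (T2) removed\\
\ref{thm:abides} (lacking abides) & 4.16 & (S1), (S4), (T2) removed\\
\ref{thm:idem} (idempotence and units) & 4.21 & (S1), (S4), (T2) removed\\
\ref{thm:plotkin} (Plotkin) & 3.6, 3.13, 3.21 & common generalization\\
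\ref{thm:noncomm} (no commutativity) & 3.15 & corrected\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
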